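\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\calL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks[3]
\title{The Golomb--Welch problem for arbitrary lattices is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that no algorithm decides whether a given finite-index sublattice of
$\Z^n$ has a perfect Lee code of a given radius. The same holds in the
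Euclidean metric. In fact, it is undecidable whether a Euclidean lattice is
tiled by the set consisting of the origin and the minimal vectors.
Hence some lattice has perfect Lee codes but no periodic one, the density
gaps of non-tiling Lee balls have no computable lower bound, and the lattice
points of an ellipsoid can form an aperiodic tile.
The proof places an undecidable system of tiling equations among the minimal
vectors of a lattice, in a prime number of randomly chosen layers.
A Frobenius congruence and a bound for vanishing sums of characters then
recover a solution of the system from any tiling.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For $p\in\{1,2,\ldots\}\cup\{\infty\}$ and positive integers $n,r$, put
\[
 B_n^p(r)=\{x\in\Z^n:\|x\|_p\le r\}.
\]
Let $\Lambda\subseteq\Z^n$ be a sublattice. A set
$\mathcal C\subseteq\Lambda$ is a \emph{perfect code of radius $r$ in
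$\Lambda$}, for the $\ell_p$ metric, if
\begin{equation}\label{eq:tiling}
 \Lambda=\bigsqcup_{c\in\mathcal C}
        \bigl(c+(\Lambda\cap B_n^p(r))\bigr).
\end{equation}
The case $p=1$ is the Lee metric. The code is \emph{linear} if it is a
subgroup, and \emph{periodic} if it is invariant under a subgroup of finite
index in $\Lambda$. By the Golomb--Welch problem for $\Lambda$ we mean the
question of whether \eqref{eq:tiling} has a solution. For a positive definite
integral quadratic form $Q$ on $\Z^d$, let $T(Q)$ consist of the origin and
the nonzero vectors on which $Q$ is smallest.

Golomb and Welch~\cite{GW} conjectured that $\Z^n$ itself has no perfect Lee
code when $n\ge3$ and $r\ge2$. Partial results include the bounds of
Post~\cite{Post} and of Horak and Kim~\cite{HK}, and the exclusion of linear
codes of radius two by Leung and Zhou~\cite{LZ}. Chen, Huang, and
Luo~\cite{CHL} recently proved the whole conjecture. Thus the answer for
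$\Z^n$ is a short list of parameters, and each entry of the list is realized
by a linear code.

The problem has also been studied for other metrics and other ambient
lattices. Campello, Jorge, Strapasson, and Costa~\cite{CJSC} considered the
$\ell_p$ metrics on $\Z^n$, and Strey, Strapasson, and Costa~\cite{SSC}
considered general Euclidean lattices. Kova\v cevi\'c~\cite{Kov} related
linear perfect codes in $A_n\subseteq\Z^{n+1}$ to planar difference sets.
For a given lattice and radius, the linear problem is a finite search, since
only finitely many sublattices have the required index. It is natural to ask
whether arbitrary codes admit any comparable criterion.

General tiling theory points in two directions. A convex body that tiles
$\mathbb R^d$ by translations also tiles along a lattice, by the theorem of
Venkov~\cite{Venkov} and McMullen~\cite{McMullen}. A finite tile of $\Z^d$
has a periodic tiling if its size is prime~\cite{Szegedy} or if
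$d=2$~\cite{Bhattacharya}. On the other hand, Greenfeld and Tao constructed
an aperiodic tile~\cite{GTCounter} and proved that translational tiling by one
tile is undecidable~\cite{GTUndec}. Both phenomena are now known in dimension
three~\cite{OpenAI,DL}. These constructions use the freedom to choose an
arbitrary finite set as the tile, and, as noted in~\cite{CHL}, such results
say nothing about Lee balls. A ball is centrally symmetric, has odd size, and
contains every lattice point of its convex hull. We show that the problem
remains undecidable under these restrictions.

\begin{theorem}\label{thm:main}
Fix $p\in\{1,2,\ldots\}\cup\{\infty\}$. There is no algorithm which, given
$n$, $r$, and a basis of a finite-index sublattice $\Lambda\subseteq\Z^n$,
decides whether $\Lambda$ has a perfect code of radius $r$ for the $\ell_p$
metric.
\end{theorem}

We deduce this from a statement that involves no ambient coordinates.

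\begin{theorem}\label{thm:minimal}
There is no algorithm which, given $d$ and a positive definite integral
quadratic form $Q$ on $\Z^d$, decides whether $T(Q)$ tiles $\Z^d$ by
translations.
\end{theorem}

Theorem~\ref{thm:main} shows that the classification in~\cite{CHL} has no
effective extension to all sublattices. It does not contain that
classification, and it gives nothing new about $\Z^n$ itself. The dimension
and the radius both grow with the instance. We have not been able to prove
undecidability with either of them fixed.

The first consequences concern the Lee metric. Let $\delta(\Lambda,r)$ be the
supremum of the upper Banach densities in $\Lambda$ of unions of disjoint Lee
balls of radius $r$.

\begin{corollary}\label{cor:lee}
The following statements hold for finite-index sublattices
$\Lambda\subseteq\Z^n$ and the Lee metric.
\begin{enumerate}
\item There are $n$, $r$, and $\Lambda$ such that $\Lambda$ has perfect codes
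of radius $r$, none of which is periodic.
\item There is no computable function $m(\Lambda,r)$ such that a perfect code
exists whenever $\Lambda\cap[-m,m]^n$ can be covered by disjoint balls of
radius $r$.
\item There is no computable function $\varepsilon(\Lambda,r)$ with positive
rational values such that $\delta(\Lambda,r)\le1-\varepsilon(\Lambda,r)$
whenever no perfect code exists.
\end{enumerate}
\end{corollary}

By compactness, the absence of a perfect code is always witnessed in a finite
box. If~(i) failed, we could decide the problem by searching in parallel for
such a box and for a periodic code. A function as in~(ii) would reduce the
problem to one box. For~(iii), the optimal packings of large boxes determine
$\delta(\Lambda,r)$ to any prescribed accuracy, so a computable gap would also
give a decision procedure. Thus the finite obstructions and density gaps
obtained for $\Z^n$ in~\cite[Corollary~1.2]{CHL} cannot be made effective for
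general lattices.

The next consequences concern Theorem~\ref{thm:minimal}.

\begin{corollary}\label{cor:ellipsoid}
\leavevmode
\begin{enumerate}
\item In some dimension $d$ there is an ellipsoid, centred at the origin,
whose integer points tile $\Z^d$ but admit no periodic tiling.
\item It is undecidable whether a given connected, locally finite Cayley graph
of a group $\Z^d$ has a perfect code of radius one.
\end{enumerate}
\end{corollary}

Part~(i) follows from the same parallel search, and shows that the
Venkov--McMullen theorem fails for the lattice points of convex bodies. For
part~(ii), take the Cayley graph with connection set $T(Q)\setminus\{0\}$ on
the group which this set generates.

The proof starts from the Sudoku puzzles of Greenfeld and Tao, and
Lemma~\ref{lem:sudoku} is the only result from their work that we use. We
convert a puzzle into a system of tiling equations whose tiles have a common
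odd size $s$. We then build a set $T(Q)$ from $P$ layers of size $s$, where
$P$ is a large prime and the lattice has rank $O(P^{5/6})$. Every solution of
the system gives a tiling by $T(Q)$. The main difficulty is the converse,
since a set of minimal vectors has no dents or bumps to hold its translates in
position. We choose the layers at random, and show that this controls every
character which survives dilation by $P$. A congruence modulo $P$ then forces
the centres of a tiling to concentrate on few cosets of a fixed sublattice.
On one such coset they solve the system.

Section~\ref{sec:preliminaries} records the facts about dilations and
characters. Section~\ref{sec:systems} constructs the tiling systems, and
Section~\ref{sec:geometry} constructs the lattices.
Section~\ref{sec:rigidity} proves the rigidity statement and both theorems.

\section{Preliminaries}\label{sec:preliminaries}
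This section fixes the operator notation and proves three elementary lemmas.

For a function $f$ on an abelian group $\Gamma$, put $[v]f(x)=f(x-v)$. For a
finite set $F\subseteq\Gamma$ and an integer $a\ge1$, put
\[
 \mathsf F=\sum_{v\in F}[v],\qquad \mathsf F^{[a]}=\sum_{v\in F}[av].
\]
Let $f=\mathbf1_A$. We write $A\oplus F=\Gamma$ if $\mathsf Ff=1$. The packing
condition $\mathsf Ff\le1$ says that $A-A$ and $F-F$ have no nonzero element
in common. If $F$ lies in a subgroup $\Gamma'$, then $F$ tiles $\Gamma$ if and
only if it tiles $\Gamma'$, because the cosets are tiled independently.

\begin{lemma}\label{lem:exchange}
If $\mathsf Ff=1$, $\mathsf F'f\le1$, and $|F'|=|F|$, then $\mathsf F'f=1$.
In particular, $A\oplus F=\Gamma$ implies $A\oplus(-F)=\Gamma$.
\end{lemma}
\begin{proof}
The function $1-\mathsf F'f$ is nonnegative, and
$\mathsf F(1-\mathsf F'f)=|F|-|F'|=0$. Hence it vanishes. The sets $F$ and
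$-F$ have the same differences, which gives the last assertion.
\end{proof}

The next lemma is the standard dilation argument;
see~\cite{Tijdeman,Szegedy,HK}. We also need the congruence from its proof for
a prime dividing the size of the tile.

\begin{lemma}\label{lem:dilation}
Let $A\oplus T=\Z^d$ and $f=\mathbf1_A$. If $\gcd(a,|T|)=1$, then
$\mathsf T^{[a]}f=1$. If a prime $P$ divides $|T|$, then
$\mathsf T^{[P]}f\equiv0\pmod P$.
\end{lemma}
\begin{proof}
For every prime $\ell$ we have
$\mathsf T^{[\ell]}f\equiv\mathsf T^\ell f=|T|^{\ell-1}\pmod\ell$.
This proves the second assertion. If $\ell\nmid|T|$, it gives
$\mathsf T^{[\ell]}f\ge1$. Since $\mathsf T(\mathsf T^{[\ell]}f-1)=0$,
equality holds, and $A\oplus\{\ell t:t\in T\}=\Z^d$. Apply this to the prime
factors of $a$ in turn.
\end{proof}

Let $\mu_m$ be the group of $m$th roots of unity in the unit circle
$\mathbb T$. Fix a finite set $T\subseteq\Z^d$. A character
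$\theta:\Z^d\to\mathbb T$ is \emph{$m$-balanced} on $T$ if
\[
 \sum_{t\in T,\ \theta(t)\in c}\theta(t)=0
 \qquad\text{for every coset }c\in\mathbb T/\mu_m.
\]
Now fix $s\ge1$ and a prime $P\nmid s$, and put $\zeta=e^{2\pi i/P}$. The
\emph{coset sums} of a finite set $F$ under $\theta$ are
\[
 S_F(c)=\sum_{t\in F,\ \theta(t)\in c}\theta(t)\qquad(c\in\mathbb T/\mu_s).
\]
Let $\mathcal E$ be the vector space of functions
$S:\mathbb T/\mu_s\to\mathbb C$ satisfying $S(\zeta c)=\zeta S(c)$ for all
$c$. A nonzero element of $\mathcal E$ is nonzero on at least $P$ cosets.

\begin{lemma}\label{lem:balanced}
Let $\theta$ be a character of $\Z^d$.
\begin{enumerate}
\item If $\sum_{t\in T}\theta(t)^{1+mj}=0$ for all $j\ge0$, then $\theta$ is
$m$-balanced.
\item If $\theta$ is $s$-balanced, then $\sum_{t\in T}\theta(t)^P=0$.
\item If $\theta$ is $sP$-balanced, then $S_T\in\mathcal E$.
\end{enumerate}
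\end{lemma}
\begin{proof}
The number $\theta(t)^m$ determines the coset $\theta(t)\mu_m$ and is
determined by it. The hypothesis in~(i) is therefore a nonsingular
Vandermonde system for the sums over these cosets.

If $c=\alpha\mu_s$, then $S_T(c)/\alpha$ is a sum of $s$th roots of unity.
Applying the automorphism $\xi\mapsto\xi^P$ of $\mathbb Q(\mu_s)$
proves~(ii).

For~(iii), write $S_T(\zeta^jc)=\alpha\zeta^j\beta_j$ with
$\beta_j\in\mathbb Q(\mu_s)$ and $0\le j<P$. The hypothesis gives
$\sum_j\beta_j\zeta^j=0$. Since $1+X+\cdots+X^{P-1}$ is irreducible over
$\mathbb Q(\mu_s)$, the $\beta_j$ are equal.
\end{proof}

\section{Tiling systems of odd order}\label{sec:systems}
A \emph{tiling system} consists of a group $G=\Z^2\times H$ with $H$ finite
abelian, a subgroup $K\le H$ of odd order $s\ge3$, and sets
$F_0=K,F_1,\ldots,F_e\subseteq G$, each of size $s$. It is \emph{solvable} if
one set $A$ satisfies $A\oplus F_j=G$ for every $j$. We prove that
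solvability is undecidable. The parity of $s$ matters because a ball has odd
size.

\subsection{Sudoku puzzles and functional equations}
A \emph{Sudoku puzzle} consists of a width $N$, a finite digit set $\Sigma$,
a rule $\mathcal S\subseteq\Sigma^N$, a period $q$, and an initial condition
$\mathcal I\subseteq(\Z/q\Z)\times\Sigma$. A solution is a function
$\Phi:\{0,\ldots,N-1\}\times\Z\to\Sigma$, together with permutations $\rho_i$
of $\Z/q\Z$, such that
\[
 \bigl(\Phi(i,ix_1+x_2)\bigr)_{i=0}^{N-1}\in\mathcal S,\qquad
 \bigl(\rho_i(m\bmod q),\Phi(i,m)\bigr)\in\mathcal I
\]
for all $x_1,x_2,m\in\Z$ and $0\le i<N$.

\begin{lemma}[{\cite[Corollary~2.7, Theorem~3.2, and Section~5]{GTUndec}}]
\label{lem:sudoku}
There is no algorithm which decides whether a given Sudoku puzzle of odd
period has a solution.
\end{lemma}

Greenfeld and Tao obtain these puzzles from Berger's domino
problem~\cite{Berger}. The period in their construction is a product of two
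large primes, and so it is odd.

As in~\cite{GTCounter}, we express conditions on a function by tiling
equations for its graph. Let $X$ be an abelian group and $K$ a finite abelian
group. A set $A$ satisfies $A\oplus(\{0\}\times K)=X\times K$ exactly when it
is the graph of a function $f:X\to K$.

\begin{lemma}\label{lem:equations}
Let $\varphi:K\to U$ be a surjective homomorphism. Each of the following
conditions is equivalent to an equation $A\oplus F=X\times K$ for the graph of
$f$, with an explicit set $F$ of size $|K|$.
\begin{enumerate}
\item For a given $h\in X$, the function $\varphi\circ f$ is invariant under
translation by $h$.
\item For a given set $D\subseteq X$ with $|D|=|U|$ and a given map
$\gamma:D\to U$, the map $d\mapsto\varphi(f(x+d))+\gamma(d)$ is a bijection
from $D$ to $U$ for every $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i), take
$F=(\{-h\}\times\ker\varphi)\cup(\{0\}\times(K\setminus\ker\varphi))$.
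The fibre above $x$ receives the coset $f(x+h)+\ker\varphi$ and the complement
of $f(x)+\ker\varphi$. For~(ii), take
$F=\{(-d,k):d\in D,\ \varphi(k)=\gamma(d)\}$. The fibre above $x$ receives the
cosets $f(x+d)+\varphi^{-1}(\gamma(d))$. In each case the stated condition
says that these sets partition $K$.
\end{proof}

\subsection{Exclusion and activation}
We represent a true Boolean variable by a nonconstant function, and forbid
combinations of variables by a cyclic bijectivity test. To the best of our
recollection, devices of this kind occur in~\cite{OpenAI}, and we claim no
novelty for them.

\begin{lemma}\label{lem:cycle}
Let $\ell$ be prime and let $u_1,\ldots,u_k:\F_\ell\to\F_\ell$, with indices
modulo $k$. Some $u_j$ is constant if and only if the map
\[
 \F_\ell^k\to\F_\ell^k,\qquad
 (t_j)_j\longmapsto\bigl(t_j+\lambda_ju_{j+1}(t_{j+1})\bigr)_j
\]
is bijective for all $\lambda_1,\ldots,\lambda_k\in\F_\ell^\times$.
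\end{lemma}
\begin{proof}
If $u_{j+1}$ is constant, the image determines $t_j$, then $t_{j-1}$, and so
on around the cycle. Otherwise choose $t_j,t'_j$ with
$u_j(t_j)\ne u_j(t'_j)$ for every $j$, and put
\[
 \lambda_j=-\frac{t_j-t'_j}{u_{j+1}(t_{j+1})-u_{j+1}(t'_{j+1})}.
\]
These scalars are nonzero, and $t$ and $t'$ have the same image.
\end{proof}

\begin{lemma}\label{lem:systems}
There is no algorithm which decides whether a given tiling system is solvable.
\end{lemma}
\begin{proof}
Take a Sudoku puzzle of odd period $q$. Choose an odd prime $\ell\nmid q$ and
a positive multiple $q'$ of $q$ with $q'\equiv1\pmod{2\ell}$. For each column
$i$, introduce a \emph{digit variable} $\mathrm d_{i,\sigma}$ for every
$\sigma\in\Sigma$, and a \emph{residue variable} $\mathrm r_{i,a}$ and a
\emph{witness} $\mathrm w_{i,a}$ for every $a\in\Z/q\Z$. Let $V$ be the set of
all these variables.

The following subsets of $V$ are \emph{forbidden}: two distinct digit
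variables of one column; two distinct residue variables of one column; and
\[
 \{\mathrm d_{i,\sigma_i}:0\le i<N\}\quad((\sigma_i)_i\notin\mathcal S),\qquad
 \{\mathrm r_{i,a},\mathrm d_{i,\sigma}\}\quad((a,\sigma)\notin\mathcal I),\qquad
 \{\mathrm w_{i,a},\mathrm r_{i,a'}\}\quad(a\ne a').
\]
A \emph{demand} is a pair $(O,L)$ of one of two kinds. Either $L=1$ and $O$ is
the set of all digit variables, or of all residue variables, of one column; or
$L=q'$ and $O$ consists of one witness.

Put $J=\F_\ell^V$ and $X=\Z^2\times J$. The unknown function $f:X\to K$ has a
component $u_v$ with values in $\F_\ell$ for each $v\in V$, and a component
$b_O$ with values in $(\Z/L\Z)\times\F_\ell^{|V|-1}$ for each demand. The group
$K$ is the product of these groups, so its order is odd. Put $G=X\times K$. We
impose three families of conditions, all covered by
Lemma~\ref{lem:equations}.

First, $u_v$ is invariant in every coordinate of $J$ except the one indexed by
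$v$. We may then write $u_v(x,j)=u_v(x;j_v)$ for $x\in\Z^2$ and $j\in J$. If
$v$ belongs to column $i$, we also require invariance under $(1,-i)\in\Z^2$.
If $v$ is a residue variable, we require invariance under $(0,q)$. Call $v$
\emph{active} at $x$ if $u_v(x;\cdot)$ is nonconstant.

Second, for each forbidden set $\{v_1,\ldots,v_k\}$ and each
$\lambda\in(\F_\ell^\times)^k$, apply Lemma~\ref{lem:equations}(ii) as
follows. The set $D$ is the coordinate subspace of $J$ indexed by
$v_1,\ldots,v_k$, the map $\gamma$ identifies $D$ with $\F_\ell^k$, and
$\varphi\circ f=(\lambda_1u_{v_2},\ldots,\lambda_ku_{v_1})$.
By Lemma~\ref{lem:cycle}, these conditions say exactly that no forbidden set
is wholly active at any point.

Third, for each demand, require that $(\sum_{v\in O}u_v,\,b_O)$ be bijective on
every translate of
\[
 D=\{(0,0),\ldots,(0,L-1)\}\times J.
\]
This forces some $v\in O$ to be active at one of any $L$ vertically
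consecutive points. Indeed, otherwise $\sum_{v\in O}u_v$ would take each value
a multiple of $\ell^{|V|}$ times on that translate of $D$. Bijectivity requires
it to take each value $L\ell^{|V|-1}$ times, and $\ell\nmid L$.

Suppose that $f$ satisfies all these conditions. The activity of a variable in
column $i$ depends only on $m=ix_1+x_2$. For each $i$ and $m$, exactly one
digit variable and one residue variable are active. They define $\Phi(i,m)$
and $\rho_i(m\bmod q)$. The forbidden sets enforce the rule and the initial
condition. Each witness $\mathrm w_{i,a}$ is active somewhere, and there
$\rho_i$ takes the value $a$. Thus $\rho_i$ is a permutation, and the puzzle
has a solution.

Conversely, take a solution of the puzzle. For a digit or residue variable $v$
in column $i$, put $u_v(x;t)=t$ if $v$ names the digit or residue of the cell
$(i,ix_1+x_2)$, and put $u_v(x;t)=0$ otherwise. For $v=\mathrm w_{i,a}$,
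choose $m_0$ with $\rho_i(m_0\bmod q)=a$, and let
$m'\in\{0,\ldots,q'-1\}$ be the residue of $ix_1+x_2-m_0$ modulo $q'$. Put
$u_v(x;t)=t$ if $m'=0$, and $u_v(x;t)=m'\bmod\ell$ otherwise. The first two
families of conditions hold.

For each demand, $\sum_{v\in O}u_v$ is equidistributed on every translate of
$D$. In the witness case this uses $\ell\mid q'-1$. When $L=1$, choose
$b_O(x,\cdot)$ separately for each $x$ so as to complete this sum to a
bijection. When $L=q'$, the sum is invariant under $(0,q')$. For each $x_1$,
choose $b_O$ on one vertical period in the same way and extend it
periodically. The third family now holds, and Lemma~\ref{lem:sudoku}
completes the proof.
\end{proof}

\section{Geometric construction of the balls}\label{sec:geometry}
Fix a tiling system. We first express it by short forbidden differences in a
fixed lattice. We then attach lattices with many more short vectors than
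dimensions, and select the tile among the resulting minimal vectors.
Throughout, $\|\cdot\|$ is the standard Euclidean norm.

\subsection{The core lattice}
Put $\mathcal D=\bigcup_j(F_j-F_j)\setminus\{0\}$. Choose $L\ge1$ so that
$B=\{-L,\ldots,L\}^2\times H$ contains every $F_j$. Write $e_{i,b}$, with
$1\le i\le3$ and $b\in B$, for the standard basis of $(\Z^B)^3$. Define
\[
 \Lambda_0=\Bigl\{w\in(\Z^B)^3:
   \sum_bw_{1,b}=\sum_bw_{2,b}=\sum_bw_{3,b}\Bigr\},\qquad
 \pi(w)=\sum_{i,b}w_{i,b}\,b\in G.
\]
Every nonzero $w\in\Lambda_0$ has $\|w\|^2\ge2$. Put
\[
 \W=\{w\in\Lambda_0:\|w\|^2\le3,\ \pi(w)\in\mathcal D\},\qquad
 \widetilde b=e_{1,b}-e_{1,0},\qquad
 E=\{\widetilde k:k\in K\}.
\]
Then $\W=-\W$, $|E|=s$, $0\in E$, and $E-E\subseteq\W\cup\{0\}$.

\begin{lemma}\label{lem:core}
Suppose that $C\oplus E=\langle\W\rangle$ and $(C-C)\cap\W=\varnothing$. Then
the tiling system is solvable.
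\end{lemma}
\begin{proof}
Placing a translate of $C$ in each coset of $\langle\W\rangle$, we may assume
that $C\oplus E=\Lambda_0$. By Lemma~\ref{lem:exchange}, $C$ then tiles
$\Lambda_0$ with every $s$-element set whose nonzero differences lie in $\W$.
This includes $\widetilde F=\{\widetilde b:b\in F\}$ when $F$ is one of the
$F_j$ or a coset $a+K$ with $a\in B$.

Let $a,b,c\in B$ satisfy $a+b+c=0$, and put $v=e_{1,a}+e_{2,b}+e_{3,c}$. In
the set $\widetilde F$ with $F=a+K$, replace $\widetilde a$ by
$\widetilde a-v$. Up to sign, the new differences are
\[
 e_{1,a'}+e_{2,b}+e_{3,c}\qquad(a'\in a+K,\ a'\ne a).
\]
They have squared norm three and image $a'-a\in\mathcal D$. Thus $C$ tiles
with the new set as well. Subtracting the two tiling equations shows that $C$
is invariant under $v$.

These vectors $v$ generate $\ker\pi$. To see this, work modulo the subgroup
they generate, and put $u_{i,b}=e_{i,b}-e_{i,0}$. The quotient is generated by
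the $u_{i,b}$, and $u_{1,a}+u_{2,b}+u_{3,c}=0$ whenever $a+b+c=0$. Hence
$u_{2,b}=u_{3,b}=-u_{1,-b}$, and
\[
 u_{1,b+c}=u_{1,b}+u_{1,c}\qquad(b,c,b+c\in B).
\]
Since $B$ is the product of $H$ with a box, the map $b\mapsto u_{1,b}$ extends
to a homomorphism from $G$ onto the quotient. Its composite with $\pi$ is the
identity, so $\pi$ induces an isomorphism from the quotient onto $G$.

Therefore $C=\pi^{-1}(A)$ for some $A\subseteq G$, and the equations
$C\oplus\widetilde F_j=\Lambda_0$ give $A\oplus F_j=G$.
\end{proof}

\subsection{The line lattice}
The next lattice supplies many short vectors in a small dimension. It plays
the role of the locally dense lattices of Micciancio~\cite{Micciancio}.

Fix $R\ge2$, and identify the integers $0\le z<R^6$ with the points of
$\{0,\ldots,R-1\}^6$ through their base-$R$ digits. This grid has $6R^5$
axis-parallel lines. Let $y_z\in\Z^{6R^5}$ be the indicator of the six lines
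through $z$, and let $Y$ be the lattice generated by these vectors. There are
homomorphisms
\[
 \deg,\iota:Y\to\Z,\qquad \deg y_z=1,\quad\iota(y_z)=z.
\]
For $\deg$, sum the coordinates belonging to any one direction. For $\iota$,
write $z$ as the contribution of its first five digits plus that of its last
digit. These are functions of its lines in the sixth and first directions,
respectively.

\begin{lemma}\label{lem:lines}
Let $0\ne y\in Y$. If $|\deg y|\ne1$, then $\|y\|^2\ge10$. If $\deg y=1$, then
$\|y\|^2\ge6$, with equality only for the vectors $y_z$.
\end{lemma}
\begin{proof}
Write $y=\sum_za(z)y_z$. For $I\subseteq\{1,\ldots,6\}$, let $a_I$ be the
marginal of $a$ obtained by summing over the coordinates outside $I$. The
part of $y$ in direction $i$ is $a_{\{i\}^c}$, and $a_\varnothing=\deg y$.

If $\deg y\ne0$, each of the six parts has squared norm at least $|\deg y|$.
This proves the bounds in that case. Suppose that $\deg y=1$ and $\|y\|^2=6$.
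Then each part is the indicator of one line. The lines in directions $i$ and
$j$ have the same marginal $a_{\{i,j\}^c}$, so they agree in the other four
coordinates. Thus, for each coordinate, the five lines on which it is constant
give it the same value. These values define a point $z$, and $y=y_z$.

Finally, suppose that $\deg y=0$. Choose a minimal set $I$ with $a_I\ne0$, and
put $k=|I|$. Then $1\le k\le5$, and all line sums of $a_I$ vanish. A nonzero
function of $k$ coordinates with vanishing line sums has at least $2^k$
nonzero values: it has two nonzero parallel slices, to which induction
applies. For each $i\notin I$, the function $a_I$ is a marginal of
$a_{\{i\}^c}$. Hence $\|y\|^2\ge(6-k)2^k\ge10$.
\end{proof}

\subsection{Layers and minimal vectors}
A \emph{block} $\tau$ is a symbol carrying a position $g_\tau\in G$ and a
vector $w_\tau\in\W\cup\{0\}$. It represents the set
$\{g_\tau,g_\tau+\pi(w_\tau)\}$, which has one or two elements. An
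\emph{option} is a set of blocks whose represented sets partition one of the
$F_j$. We use the following finite list of blocks and options.
\begin{enumerate}
\item For $k\in K$, the block $\tau_k$ has position $k$ and vector zero. The
\emph{basic option} is $\{\tau_k:k\in K\}$.
\item For distinct $k,k'\in K$, the \emph{pair option} $(k,k')$ is obtained
from the basic option by replacing $\tau_k$ and $\tau_{k'}$ with one new
block, of position $k$ and vector $e_{1,k'-k}-e_{1,0}$.
\item For $w\in\W$, choose $F_j$ and $g$ with $g,g+\pi(w)\in F_j$. The
\emph{test option} for $w$ consists of a new block of position $g$ and vector
$w$, and a new block of vector zero at each remaining point of $F_j$.
\end{enumerate}
This list depends only on the tiling system.

Let $P>s$ be prime and put $R=\lceil P^{1/6}\rceil$. Take one copy $Y_\tau$ of
$Y$ for each block, with generators $y_z^\tau$, and put
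\[
 \calL=\Lambda_0\oplus\bigoplus_\tau Y_\tau.
\]
For an option $\omega$ and an integer $1\le z\le(P-1)/2$, define the
\emph{layer}
\[
 T_z(\omega)=\bigcup_{\tau\in\omega}\{y_z^\tau,\ y_z^\tau+w_\tau\}.
\]
Let $K^+$ contain one element of each pair $\pm k$ in $K\setminus\{0\}$, and
put $T_0=\{0\}\cup\{\pm y_0^{\tau_k}:k\in K^+\}$. Each of these sets has $s$
elements. A choice of one option $\omega_z$ for each $z$ defines
\begin{equation}\label{eq:tile}
 T=T_0\cup\bigcup_{z=1}^{(P-1)/2}
       \bigl(T_z(\omega_z)\cup-T_z(\omega_z)\bigr),\qquad |T|=sP.
\end{equation}

The next two lemmas hold for every such choice.

\begin{lemma}\label{lem:ball}
There is an explicit positive definite integral quadratic form $Q$ on $\calL$
with $T=T(Q)$.
\end{lemma}
\begin{proof}
For $x=(w,(y_\tau)_\tau)\in\calL$, put $d_\tau=\deg y_\tau$ and
\[
 Q_0(x)=5\Bigl\|2w-\sum_\tau d_\tau w_\tau\Bigr\|^2
   +\sum_\tau\Bigl(4\|y_\tau\|^2+(15-5\|w_\tau\|^2)\,d_\tau^2\Bigr).
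\]
Since $\|w_\tau\|^2\le3$, this integral form is positive definite. We claim
that its minimum is $39$, attained exactly at the vectors
\begin{equation}\label{eq:candidates}
 \pm y_z^\tau,\qquad\pm(y_z^\tau+w_\tau).
\end{equation}

Let $x\ne0$. If every $y_\tau$ vanishes, then $Q_0(x)=20\|w\|^2\ge40$. By
Lemma~\ref{lem:lines}, two nonzero components $y_\tau$ give $Q_0(x)\ge48$, and
a nonzero component with $|d_\tau|\ne1$ gives $Q_0(x)\ge40$. Up to sign, there
remains the case of one nonzero component, with $d_\tau=1$. The entries of
$w_\tau$ lie in $\{0,\pm1\}$, so
\[
 \|2w-w_\tau\|^2\ge\|w_\tau\|^2,
\]
with equality exactly when $w$ and $w_\tau-w$ have disjoint supports. In that
case their squared norms sum to at most three, so one of them is zero. Hence
$Q_0(x)\ge15+4\|y_\tau\|^2\ge39$, with equality exactly when $y_\tau$ is some
$y_z^\tau$ and $w\in\{0,w_\tau\}$. This proves the claim.

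Let $\mathcal Z$ be the set of pairs $(\tau,z)$ with $y_z^\tau\in T$. Let
$c_{\tau,z}(x)$ be the product of the two coordinates of $y_\tau$ indexed by
the lines through $z$ in the first two directions. On the vectors
\eqref{eq:candidates}, this quadratic form equals one at those indexed by
$(\tau,z)$ and zero at the others. Also $|c_{\tau,z}|\le Q_0$. Put
$\kappa=40|\mathcal Z|$ and
\[
 Q=\kappa Q_0-\sum_{(\tau,z)\in\mathcal Z}c_{\tau,z}
   \ \ge\ \frac{39}{40}\kappa Q_0.
\]
Then $Q=39\kappa-1$ on $T\setminus\{0\}$, and $Q\ge39\kappa$ on
$\calL\setminus T$.
\end{proof}

\begin{lemma}\label{lem:lift}
If the tiling system is solvable, then $T$ tiles $\calL$.
\end{lemma}
\begin{proof}
Define a homomorphism $\Pi:\calL\to G\times\Z/P\Z$ by
\[
 \Pi\bigl(w,(y_\tau)_\tau\bigr)
 =\Bigl(\pi(w)+\sum_\tau(\deg y_\tau)g_\tau,\ \sum_\tau\iota(y_\tau)\Bigr).
\]
It maps $T_0$ bijectively onto $K\times\{0\}$, and $T_z(\omega_z)$ bijectively
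onto some $F_j\times\{z\}$. Thus $\Pi$ is injective on $T$, and the fibre of
$\Pi(T)$ above each residue modulo $P$ is one of the sets $\pm F_j$. If $A$
solves the system, Lemma~\ref{lem:exchange} gives
$(A\times\{0\})\oplus\Pi(T)=G\times\Z/P\Z$. Composing this equation with $\Pi$
gives $\Pi^{-1}(A\times\{0\})\oplus T=\calL$.
\end{proof}

\section{Spectral rigidity and completion of the proof}\label{sec:rigidity}
Call the set $T$ in \eqref{eq:tile} \emph{rigid} if every option is used and
the following condition holds:
\begin{equation}\label{eq:rigid}
 \text{every character that is $sP$-balanced but not $s$-balanced on $T$ is
 trivial on $\W$.}
\end{equation}
We first prove the converse of Lemma~\ref{lem:lift} for rigid sets. We then
show that a random choice of options is rigid when $P$ is large.

\subsection{Concentration on cosets}
The combination of dilations with the spectral measure of a random tiling
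follows Bhattacharya~\cite{Bhattacharya}. Here we apply it to the dilation by
$P$, which does not preserve the tiling.

\begin{lemma}\label{lem:concentration}
If $T$ is rigid and tiles $\calL$, then the tiling system is solvable.
\end{lemma}
\begin{proof}
The indicators of tilings by $T$ form a nonempty compact
translation-invariant subset of $\{0,1\}^{\calL}$. Choose an invariant
probability measure on it, and let $f$ have this distribution. Then
$\E f(x)=1/(sP)$. By Bochner's theorem, there is a finite measure $\nu$ on the
characters of $\calL$ such that
\begin{equation}\label{eq:spectral}
 \E\Bigl|\sum_va_v[v]f(0)\Bigr|^2
 =\int\Bigl|\sum_va_v\theta(v)\Bigr|^2d\nu(\theta)
\end{equation}
for every finitely supported real family $(a_v)$.

By Lemma~\ref{lem:dilation}, $([x]-[0])\mathsf T^{[a]}f=0$ for all $x\in\calL$
and all positive $a\equiv1\pmod{sP}$. Hence \eqref{eq:spectral} and
Lemma~\ref{lem:balanced}(i) show that $\nu$-almost every nontrivial character
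is $sP$-balanced. By \eqref{eq:rigid} and Lemma~\ref{lem:balanced}(ii),
\[
 (\theta(w)-1)\sum_{t\in T}\theta(t)^P=0\qquad(w\in\W)
\]
for $\nu$-almost every $\theta$. Using \eqref{eq:spectral} again, we find that
$h=\mathsf T^{[P]}f$ is almost surely invariant under $\langle\W\rangle$.

The function $h$ has mean one, and its values are nonnegative multiples of
$P$. Consequently
\[
 \Pr(h(x)>0)\le1/P\qquad(x\in\calL).
\]
Also $h\ge f$, because $0\in T$. Every test option is used, so
$\W\subseteq T-T$, and therefore $\mathsf Ef\le1$. Since
$E\subseteq\langle\W\rangle$, the invariance of $h$ improves this to
\[
 \mathsf Ef\le\mathbf1_{\{h>0\}}.
\]
The left side has mean $s/(sP)=1/P$ at every point. Thus equality holds
everywhere almost surely, and $\Pr(h(0)>0)=1/P$.

Choose a realization with $h(0)>0$ for which this equality and the invariance
of $h$ both hold. Put $C=\{x\in\langle\W\rangle:f(x)=1\}$. Then
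$C\oplus E=\langle\W\rangle$, and $C-C$ avoids $\W$.
Lemma~\ref{lem:core} applies.
\end{proof}

\subsection{A local comparison of options}
In this subsection, fix a character $\theta$ of $\calL$ that is not trivial
on $\W$. Put $\Theta=\theta(\W)\cup\{1\}$, which is closed under inversion,
and let $\Theta^3$ be the set of products of three of its elements. For a
coset $c\in\mathbb T/\mu_s$, put
\[
 \mathcal N(c)=\{\eta c,\ \eta\bar c:\eta\in\Theta\}.
\]
The relation $c'\in\mathcal N(c)$ is symmetric. Call $c=\alpha\mu_s$
\emph{regular} if $\alpha^2\notin\mu_s\Theta^3$. At most $2|\Theta|^3$ cosets
are not regular. Write $X_z^\omega$ for the coset sums of
$T_z(\omega)\cup-T_z(\omega)$, so that
\begin{equation}\label{eq:sum}
 S_T=S_{T_0}+\sum_zX_z^{\omega_z}.
\end{equation}

A layer that contributes to a regular coset must depend on its option at a
nearby coset.

\begin{lemma}\label{lem:local}
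Let $c$ be regular, and suppose that $X_z^\omega(c)\ne0$ for some option
$\omega$. Then there are $c'\in\mathcal N(c)$ and options $\omega',\omega''$
with $X_z^{\omega'}(c')\ne X_z^{\omega''}(c')$.
\end{lemma}
\begin{proof}
Suppose instead that $X_z^\omega$ is independent of $\omega$ on
$\mathcal N(c)$. Let $U\subseteq\mathbb T$ be the union of the cosets in
$\mathcal N(c)$. By regularity, none of these cosets equals its conjugate.

We first observe that a multiset of at most two elements of one coset of
$\mu_s$ is determined by its sum. Two such elements cannot cancel, because $s$
is odd. Their sum cannot be a third element of the coset, since that would put
a primitive sixth root of unity in $\mu_s$. Finally, a nonzero sum of two unit
complex numbers determines the unordered pair.

Put $\alpha_k=\theta(y_z^{\tau_k})$ and
$\eta_k=\theta(e_{1,k}-e_{1,0})\in\Theta$. Only the pairs
$\{\alpha_k,\bar\alpha_k\}$ will matter, so we may replace any $\alpha_k$ by
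its conjugate. Passing from the basic option to the pair option $(k,k')$
replaces the first of the multisets
\begin{equation}\label{eq:quadruples}
 \{\alpha_k,\bar\alpha_k,\alpha_{k'},\bar\alpha_{k'}\},\qquad
 \{\beta,\bar\beta,\beta\eta_{k'-k},\overline{\beta\eta_{k'-k}}\}
\end{equation}
by the second, for some $\beta\in\mathbb T$. Each coset in $\mathcal N(c)$
contains at most two members of either multiset. By the observation, the two
multisets have the same members in $U$, with multiplicity. In particular, they
coincide if either is contained in $U$.

The basic option has nonzero sum at $c$. We may therefore assume that
$\alpha=\alpha_{k_0}\in c$ for some $k_0$. Take $k=k_0$ in
\eqref{eq:quadruples}. The second multiset contains $\alpha$, so all its
members lie in $U$, and it equals the first. After conjugating where
necessary, we obtain $\alpha_{k'}\in\alpha\Theta$ for every $k'$.

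Now the first multiset lies in $U$ for all distinct $k,k'$. Hence
$\alpha_{k'}\bar\alpha_k$ or $\alpha_{k'}\alpha_k$ equals
$\eta_{k'-k}^{\pm1}$. The second alternative gives $\alpha^2\in\Theta^3$,
contrary to regularity. Therefore
\[
 \operatorname{Re}(\alpha_{k'}\bar\alpha_k)
 =\operatorname{Re}\eta_{k'-k}\qquad(k,k'\in K).
\]
Translation of the indices preserves this Gram matrix. It thus defines an
orthogonal action of $K$ on the real span of the $\alpha_k$. Since $K$ has odd
order, the action is trivial if this span is a line, and is by rotations if it
is a plane. In both cases $\alpha_k=\alpha_0\chi(k)$ for a character
$\chi:K\to\mu_s$. All the $\alpha_k$ lie in $c$, and their conjugates do not.
The basic option therefore has sum $\alpha_0\sum_k\chi(k)$ at $c$. This is
nonzero, so $\chi$ is trivial.

It follows that $X_z^\omega(c)=s\alpha$ for every option. The $2s$ values of
$\theta$ on $T_z(\omega)\cup-T_z(\omega)$ occur in conjugate pairs, so at most
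$s$ of them lie in $c$. Their sum can be $s\alpha$ only if each of the $2s$
values is $\alpha$ or $\bar\alpha$. The test option for $w\in\W$ now gives
$\theta(w)\in\{1,\alpha^2,\alpha^{-2}\}$, and regularity leaves only
$\theta(w)=1$. This holds for all $w\in\W$, contrary to the choice of
$\theta$.
\end{proof}

\subsection{The random choice of layers}
Choose the options $\omega_z$ independently and uniformly. All constants in
this subsection, including implied ones, depend only on the tiling system.

\begin{lemma}\label{lem:one-character}
There is a constant $c_0>0$ such that, for all large $P$ and every character
$\theta$ that is not trivial on $\W$,
\[
 \Pr(\theta\text{ is $sP$-balanced but not $s$-balanced on }T)\le e^{-c_0P}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:balanced}(iii), the event implies that
$S_T\in\mathcal E\setminus\{0\}$. We may assume that this happens for at least
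one choice of options. Let $\mathcal V$ be the set of cosets at which some
$X_z^\omega$ depends on $\omega$. For that choice, $S_T$ is nonzero on at
least $P$ cosets. All but $O(1)$ of them are regular and lie outside the
support of $S_{T_0}$. By \eqref{eq:sum} and Lemma~\ref{lem:local}, each
remaining coset $c$ has $\mathcal N(c)\cap\mathcal V\ne\varnothing$. Hence
$|\mathcal V|\ge c_1P$ for a constant $0<c_1<1$.

Let $C_0$ be the number of options. For fixed $z$, the union $\mathcal U_z$
of the supports of the functions $X_z^\omega$ has at most $2sC_0$ elements.
Put $k=\lfloor c_1P/(2sC_0)\rfloor$. For $i=1,\ldots,k$ in turn, choose $z_i$
and two options $\omega'_i,\omega''_i$ such that
\[
 \Delta_i=X_{z_i}^{\omega'_i}-X_{z_i}^{\omega''_i}
\]
is nonzero at a coset outside
$\mathcal U_{z_1}\cup\cdots\cup\mathcal U_{z_{i-1}}$. This is possible because
that union is smaller than $\mathcal V$. The $z_i$ are distinct, and the
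$\Delta_i$ are linearly independent. Their supports together contain fewer
than $P$ cosets, so they are linearly independent modulo $\mathcal E$.

Let $I$ be the random set of indices $i$ with
$\omega_{z_i}\in\{\omega'_i,\omega''_i\}$. Condition on $I$ and on the options
of all layers other than the $z_i$ with $i\in I$. There remain $2^{|I|}$
equally likely choices. By linear independence, at most one of them gives
$S_T\in\mathcal E$. The probability in question is therefore at most
\[
 \E\,2^{-|I|}=\Bigl(1-\frac1{C_0}\Bigr)^k.\qedhere
\]
\end{proof}

The small rank of $\calL$ permits a union bound over all characters.

\begin{lemma}\label{lem:rigid-exists}
For every sufficiently large prime $P$, some choice of options makes $T$
rigid.
\end{lemma}
\begin{proof}
Let $T^*$ be the union of the sets \eqref{eq:tile} over all choices of
options. Then $|T^*|=O(P)$ and $\W\subseteq T^*-T^*$. In the given coordinates,
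$\calL\subseteq\Z^m$ with $m=O(P^{5/6})$, and every vector in $T^*-T^*$ has
norm at most six. For a character $\theta$, put
\[
 D_\theta=\{v\in T^*-T^*:\theta(v)\in\mu_{sP}\}.
\]
Call two characters equivalent if they have the same set $D_\theta$ and agree
on it. For each $T$, the properties of being $s$-balanced, $sP$-balanced, or
trivial on $\W$ depend only on the equivalence class.

The group $\langle D_\theta\rangle$ is generated by at most $4m$ elements of
$D_\theta$. Indeed, a maximal linearly independent subset has at most $m$
elements, and generates a lattice of covolume at most $6^m$ in its span.
Adjoining an element of $D_\theta$ outside the current lattice at least halves
the covolume. The covolume of an integer lattice is at least one, so this
happens at most $m\log_26<3m$ times.

These generators and their values under $\theta$ determine the class, because
$D_\theta=(T^*-T^*)\cap\langle D_\theta\rangle$. The number of classes is
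therefore at most
\[
 \bigl(|T^*|^2sP\bigr)^{4m}=\exp\bigl(O(P^{5/6}\log P)\bigr).
\]
Apply Lemma~\ref{lem:one-character} to one representative of each class that
is not trivial on $\W$. The probability that \eqref{eq:rigid} fails tends to
zero as $P\to\infty$. So does the probability that some option is unused,
which is at most $C_0(1-1/C_0)^{(P-1)/2}$.
\end{proof}

\subsection{Passage to the Lee metric and completion of the proof}
The final step uses the classical almost isometric embeddings of Euclidean
spaces into $\ell_p$.

\begin{lemma}\label{lem:embedding}
Fix $p\in\{1,2,\ldots\}\cup\{\infty\}$. From a positive definite integral form
$Q$ on $\Z^d$ one can compute positive integers $n,r,k$ and an injective
homomorphism $M:\Z^d\to\Z^n$ such that
\[
 (M\Z^d+k\Z^n)\cap B_n^p(r)=M\,T(Q).
\]
\end{lemma}
\begin{proof}
Give $\mathbb R^d$ the inner product defined by $Q$. For $p<\infty$, the mean
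of $|\langle u,x\rangle|^p$ over unit vectors $u$ is a constant multiple of
$Q(x)^{p/2}$. Riemann sums approximate this mean uniformly on the unit sphere,
and their weights can be absorbed into the linear forms. For $p=\infty$, let
$u$ range over a fine net of the sphere. In both cases, approximate the linear
forms by rational ones and clear denominators. For each $\varepsilon>0$ this
gives an integer matrix $M$ and a number $\lambda>0$ with
\[
 \lambda\sqrt{Q(x)}\le\|Mx\|_p\le(1+\varepsilon)\lambda\sqrt{Q(x)}
 \qquad(x\in\mathbb R^d).
\]
The values of $Q$ on $\Z^d$ are integers. Take $\varepsilon$ small and
multiply $M$ by a large integer. There is then an integer $r$ with
$M\Z^d\cap B_n^p(r)=M\,T(Q)$.

The group $\Z^n/M\Z^d$ is residually finite and $B_n^p(r)$ is finite. Hence,
for a suitable $k$, adding $k\Z^n$ brings no new point into the ball. This
proves existence. The required equality is a finite condition on $(n,r,k,M)$,
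so exhaustive search finds these data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Take a tiling system. For a given prime $P$ and a given choice of options,
condition \eqref{eq:rigid} is a first-order statement over the real numbers:
a character is specified by its values on a basis of $\calL$, and balance is a
semialgebraic condition on them. Rigidity is therefore decidable, by Tarski's
theorem~\cite{Tarski}. Search through the primes and the choices of options
until a rigid set $T$ is found. The search ends by
Lemma~\ref{lem:rigid-exists}.

Lemma~\ref{lem:ball} gives a form $Q$ on $\calL\cong\Z^d$ with $T=T(Q)$. By
Lemmas~\ref{lem:lift} and~\ref{lem:concentration}, this set tiles $\calL$ if
and only if the system is solvable. An algorithm for the problem in the
theorem would thus contradict Lemma~\ref{lem:systems}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
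Given $Q$, compute $n,r,k,M$ by Lemma~\ref{lem:embedding}, and put
$\Lambda=M\Z^d+k\Z^n$. This sublattice has finite index in $\Z^n$, and its
ball of radius $r$ is $M\,T(Q)\subseteq M\Z^d$. The ball tiles $\Lambda$ if and
only if it tiles $M\Z^d$, that is, if and only if $T(Q)$ tiles $\Z^d$. The
result follows from Theorem~\ref{thm:minimal}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Berger} R. Berger, The undecidability of the domino problem,
\emph{Mem. Amer. Math. Soc.} \textbf{66} (1966).

\bibitem{Bhattacharya} S. Bhattacharya, Periodicity and decidability of
tilings of $\Z^2$, \emph{Amer. J. Math.} \textbf{142} (2020), 255--266.

\bibitem{CJSC} A. Campello, G. C. Jorge, J. E. Strapasson, and
S. I. R. Costa, Perfect codes in the $l_p$ metric,
\emph{European J. Combin.} \textbf{53} (2016), 72--85.

\bibitem{CHL} B. Chen, J. Huang, and G. Luo, The Golomb--Welch conjecture for
arbitrary centre sets, arXiv:2610.34291 (2026).

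\bibitem{DL} E. D. Demaine and S. Langerman, Tiling 3D space by (translates
of) a single polycube is undecidable, arXiv:2610.12392 (2026).

\bibitem{GW} S. W. Golomb and L. R. Welch, Perfect codes in the Lee metric and
the packing of polyominoes, \emph{SIAM J. Appl. Math.} \textbf{18} (1970),
302--317.

\bibitem{GTCounter} R. Greenfeld and T. Tao, A counterexample to the periodic
tiling conjecture, \emph{Ann. of Math.} \textbf{200} (2024), 301--363.

\bibitem{GTUndec} R. Greenfeld and T. Tao, Undecidability of translational
monotilings, arXiv:2309.09504.

\bibitem{HK} P. Horak and D. Kim, 50 years of the Golomb--Welch conjecture,
\emph{IEEE Trans. Inform. Theory} \textbf{64} (2018), 3048--3061.

\bibitem{Kov} M. Kova\v cevi\'c, Sidon sets, difference sets, and codes in
$A_n$ lattices, arXiv:1409.5276.

\bibitem{LZ} K. H. Leung and Y. Zhou, No lattice tiling of $\Z^n$ by Lee
sphere of radius 2, \emph{J. Combin. Theory Ser. A} \textbf{171} (2020),
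105157.

\bibitem{McMullen} P. McMullen, Convex bodies which tile space by translation,
\emph{Mathematika} \textbf{27} (1980), 113--121.

\bibitem{Micciancio} D. Micciancio, The shortest vector in a lattice is hard
to approximate to within some constant, \emph{SIAM J. Comput.} \textbf{30}
(2001), 2008--2035.

\bibitem{OpenAI} OpenAI, A translational tile with no fully periodic tiling in
dimension three, preprint (2026), \url{github.com/openai/math}.

\bibitem{Post} K. A. Post, Nonexistence theorems on perfect Lee codes over
large alphabets, \emph{Inform. and Control} \textbf{29} (1975), 369--380.

\bibitem{SSC} G. Strey, J. E. Strapasson, and S. I. R. Costa, Perfect codes in
Euclidean lattices, \emph{Comput. Appl. Math.} \textbf{40} (2021).

\bibitem{Szegedy} M. Szegedy, Algorithms to tile the infinite grid with finite
clusters, in \emph{Proc. 39th Annual Symposium on Foundations of Computer
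Science}, IEEE, 1998, 137--145.

\bibitem{Tarski} A. Tarski, \emph{A Decision Method for Elementary Algebra and
Geometry}, 2nd ed., University of California Press, 1951.

\bibitem{Tijdeman} R. Tijdeman, Decomposition of the integers as a direct sum
of two subsets, in \emph{Number Theory (Paris, 1992--1993)}, Cambridge
University Press, 1995, 261--276.

\bibitem{Venkov} B. A. Venkov, On a class of Euclidean polyhedra,
\emph{Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him.} \textbf{9} (1954), 11--31.
\end{thebibliography}

\end{document}
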